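\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Unrestricted Mean-Field Theory for the Spin-Triplet Exciton Liquid
in Quantum Wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spin-triplet intersubband exciton liquid in the Hartree-Fock
theory of a quantum well with a short-range repulsion, without assuming
translation invariance in the plane. We prove that the predicted first-order
transition to this liquid at zero temperature is pre-empted. On both sides of
the entire first-order line, a lattice of self-trapped electrons has lower
energy than every uniform state and every state modulated in only one
direction. The same holds for the discontinuous Stoner transition of a single
two-dimensional band. We also prove that near the critical temperature, for an
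open set of realizable interactions, the uniform exciton liquid is an absolute
minimum of the Hartree-Fock free energy.
\end{abstract}

\maketitle

Electrons confined to a plane offer unusual control over the competition
between kinetic and exchange energy, and many ordered metals have been
proposed for them. Most of these proposals rest on mean-field calculations in
which the order parameter is the same at every point. In two dimensions this
assumption needs particular care. The kinetic energy of a parabolic band and
the exchange energy of a short-range repulsion are both quadratic in the
densities. At an instability they cancel along a whole family of uniform
states, so that otherwise small effects can decide the outcome. Here we remove
the assumption of uniformity for the spin-triplet intersubband exciton liquid.

This phase was proposed by Das Sarma and Tamborenea, who found a soft
intersubband spin-density mode in a local-density calculation~\cite{DT}.
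Radtke and Das Sarma~\cite{RD} described the ordered state in a two-subband
Hartree-Fock theory which keeps only the intersubband matrix element $V_{01}$.
They obtained the liquid for $2N_0V_{01}\ge1$ and $nV_{01}\ge2\Delta$, where
$n$ is the density, $\Delta$ the subband splitting, and $N_0$ the single-spin
density of states. At zero temperature it is reached continuously if the normal
phase has one subband occupied, and through a first-order transition at
$2N_0V_{01}=1$ if it has two. Later work identified the order as interwell
antiferromagnetism and computed its collective modes~\cite{TRD}. Radtke, Das
Sarma, and MacDonald~\cite{RDM} restored the intrasubband matrix elements
numerically. By comparing three uniform states to order $\Delta^2$, they also
found the window $1<2N_0V_{01}<2$ for weakly coupled wells. These calculations
impose translation invariance in the plane, as do related density-functional
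and Coulomb Hartree-Fock studies~\cite{RP,ZOD}.

A transition of the same kind occurs in a single two-dimensional band, where
uniform mean-field theory gives a jump to full polarization exactly at the
Stoner threshold~\cite{Conduit,RGC}. Near this threshold, density patterns
which depend on the particle number have been found numerically in trapped
clouds~\cite{Trappe}. Our treatment of the infinite system builds on two known
facts. First, a single localized particle in two dimensions can have less than
the Thomas-Fermi kinetic energy~\cite{LT,FGL}. The optimal profile is the
Townes soliton, which also describes a self-trapped minority component in a
Bose mixture~\cite{Townes} and appears in heavy-light fermion
clusters~\cite{GTP}. Second, Laptev and Weidl~\cite{LW} showed that the
semiclassical value does bound the $3/2$ moment of the binding energies.

Light-scattering measurements have not shown the predicted zero-field
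softening~\cite{Plaut}, so it is useful to know which features of the phase
diagram belong to the mean-field model and which to the uniform ansatz. We
prove three results. (I) The exciton liquid is optimal among all states
modulated in at most one direction. (II) The first-order line nevertheless
lies inside a region where translation symmetry is broken in both directions.
(III) In a range of parameters near the critical temperature, the liquid is
optimal among all Hartree-Fock states. To our knowledge, none of these
comparisons with nonuniform states has been established before.

We consider the two lowest subbands of a symmetric well, with real wave
functions $\xi_0(z)$, $\xi_1(z)$ and splitting $\Delta=2t>0$. The electrons
interact through a contact repulsion $V$, with matrix elements
$V_{\alpha\beta}=V\int dz\,\xi_\alpha^2\xi_\beta^2$. We set $N_0=k_B=1$, so
the in-plane dispersion is $\varepsilon({\bf k})=k^2/4\pi$.

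A \emph{state} is a one-body density matrix $0\le\gamma\le1$ on
$L^2(\mathbb R^2)\otimes\mathbb C^4$ which is periodic under some lattice and
has finite kinetic energy per unit area. The unit cell is arbitrary, so any
configuration in a finite box is included by tiling. A \emph{stripe state} is
one which is invariant under all translations in some direction. Examples are
the uniform states, spirals, and density waves or arrays of parallel domain
walls with any number of harmonics. We write $\Tr$ for the trace per unit area,
$\tr$ for the matrix trace, and $\av{\cdot}$ for the spatial average.

The local density $\rho({\bf x})=\gamma({\bf x},{\bf x})$ is a nonnegative
$4\times4$ matrix. Let $\bm\sigma$ and $\tau_{1,2,3}$ be the Pauli matrices
for spin and subband, let $\tau_0=1$, and put
\begin{equation}
p_j=\tr\tau_j\rho,\qquad {\bf M}_j=\tr\tau_j\bm\sigma\rho,\qquad
n_{0,1}=\tfrac12(p_0\pm p_3),\qquad
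{\bf m}_{0,1}=\tfrac12({\bf M}_0\pm{\bf M}_3).
\end{equation}
The excitonic order parameter is ${\bf M}_1$. At fixed $n=\av{p_0}$ we
minimize the Hartree-Fock free energy
\begin{align}
F[\gamma]&=F_0[\gamma]+\av{I(\rho)-tp_3}+E_H,\\
F_0[\gamma]&=\Tr\left[\varepsilon\gamma+T\gamma\ln\gamma
 +T(1-\gamma)\ln(1-\gamma)\right],\\
4I(\rho)&=V_{00}(n_0^2-{\bf m}_0^2)+V_{11}(n_1^2-{\bf m}_1^2)
 +V_{01}(2n_0n_1-2{\bf m}_0\cdot{\bf m}_1+p_1^2-{\bf M}_1^2).
\label{eq:I}
\end{align}
The term $E_H=\frac12\sum_{{\bf q}\ne0}U_q|(p_0)_{\bf q}|^2$, with
$0\le U_q\le{\rm const}/q$, allows for the electrostatic cost of a nonuniform
charge. Our results hold for every such $U_q$, including zero.

Equation~(\ref{eq:I}) is $V\int dz$ of the determinant of the $2\times2$ spin
density matrix at height $z$. Hence $I\ge0$ whenever the $V_{\alpha\beta}$
come from actual wave functions, and we then call them \emph{realizable}.
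Reference~\cite{RD} takes $V_{00}=V_{11}=0$. Two weakly overlapping wells give
$V_{00}=V_{11}=V_{01}$, which we call the \emph{double well}.

To describe uniform states, define
\begin{equation}
L(w)=T\ln(1+e^{w/T}),\qquad P(w)=\int_{-\infty}^wL(y)\,dy,\qquad
\phi(s)=\sup_w\,[ws-P(w)].
\end{equation}
Thus $\phi'(s)=T\ln(e^{s/T}-1)$ is the inverse of $L$. At $T=0$ we have
$L(w)=w_+\equiv\max(w,0)$ and $\phi(s)=s^2/2$. The Fermi-Dirac state of
$\varepsilon-W$, with $W$ a constant matrix, has $\rho=L(W)$ and
$F_0=\tr\phi(\rho)$. Its grand potential is therefore
\begin{equation}
G(\rho)=\tr\phi(\rho)+I(\rho)-tp_3-\mu p_0 .
\end{equation}
For a general state, the Gibbs variational principle gives
\begin{equation}
F_0[\gamma]\ge\av{\tr W\rho}-\Tr L(W-\varepsilon)
\label{eq:gibbs}
\end{equation}
for every bounded Hermitian $W({\bf x})$ with the periods of $\gamma$. We
estimate the last term by the theorem of Laptev and Weidl~\cite{LW,periodic}.
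It states that, in any dimension $D$ and for any matrix size,
\begin{equation}
\Tr(W-\varepsilon)_+^{3/2}\le
\Big\langle\int\frac{d^Dk}{(2\pi)^D}\,
\tr\big[W({\bf x})-\varepsilon({\bf k})\big]_+^{3/2}\Big\rangle .
\label{eq:LW}
\end{equation}

Suppose that $W$ depends on one coordinate only. The transverse momentum is
then conserved, and integrating over it turns $\Tr(W-\varepsilon)_+$ into a
one-dimensional moment of order $3/2$ (compare Ref.~\cite{GLM}).
Equation~(\ref{eq:LW}) with $D=1$ gives
$\Tr(W-\varepsilon)_+\le\frac12\av{\tr W_+^2}$. Since
$L(w)=\int L''(y)(w-y)_+dy$ with $L''\ge0$, we get
$\Tr L(W-\varepsilon)\le\av{\tr P(W)}$ at every temperature. In
Eq.~(\ref{eq:gibbs}) take $W=\phi'(\rho)$, with its eigenvalues cut off at
$\pm K$, and let $K\to\infty$. Monotone convergence gives
$F_0\ge\av{\tr\phi(\rho)}$, so that
\begin{equation}
F[\gamma]-\mu n\ge\av{G(\rho)}\ge\min_{\rho\ge0}G(\rho)
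\qquad\text{for every stripe state.}
\label{eq:stripe}
\end{equation}

We next find this minimum for $0\le V_{00}=V_{11}\le V_{01}$, a family which
joins the model of Ref.~\cite{RD} to the double well. With $u=2V_{01}>0$ and
$v=V_{01}+V_{00}\le u$,
\begin{equation}
8I=v(p_0^2-{\bf M}_0^2)+u(p_1^2-{\bf M}_1^2)-(u-v)(p_3^2-{\bf M}_3^2).
\end{equation}
The normal and excitonic solutions both have the form
\begin{equation}
\bar\rho=L(\nu+A)=r+A/\kappa,\qquad
A=\lambda(\tau_3\cos\vartheta+\tau_1\sigma_z\sin\vartheta),
\end{equation}
where $\lambda>0$, $r\pm d=L(\nu\pm\lambda)$, and $\kappa=\lambda/d$. The
self-consistency equations are
\begin{equation}
n=4r,\qquad\mu=\nu+vr,\qquad(\kappa-u+v)\,d\cos\vartheta=t,\qquad
(\kappa-u)\sin\vartheta=0 .
\label{eq:sc}
\end{equation}
We call a solution \emph{admissible} if $\nu>0$ and $\kappa\ge u$. Observe
that $1/\kappa=\chi(\nu,\lambda)$, where
\begin{equation}
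\chi(\nu,y)=\frac{L(\nu+y)-L(\nu-y)}{2y}
=\frac12+\frac1{2y}\int_0^y
\frac{\sinh(\nu/T)\,ds}{\cosh(\nu/T)+\cosh(s/T)} .
\label{eq:chi}
\end{equation}
Hence $\nu>0$ is equivalent to $\kappa<2$. In that case $\chi$ is
nonincreasing in $y$, and it is strictly decreasing if $T>0$.

The exciton liquid has $\kappa=u$, ${\bf M}_0=0$, and
$|{\bf M}_1|=4\sqrt{d^2-t^2/v^2}$. Let $1<u<2$ and $vn>2\Delta$. At $T=0$ the
solution is $d=r$, $\lambda=ur$, $\nu=(2-u)r$. For $V_{00}=0$ the quantity
$V_{01}|{\bf M}_1|/2$ is then the order parameter of Ref.~\cite{RD}. At $T>0$
and fixed $r$, the ratio $\kappa(d)$ is the mean of the convex function
$\phi''(s)=(1-e^{-s/T})^{-1}$ over $[r-d,r+d]$. It increases with $d$ and
diverges as $d\to r$. It also increases from $1$ to $\infty$ with $T$. The
equation $\kappa(d)=u$, which may be written
\begin{equation}
e^{n/4T}=\frac{\sinh(ud/T)}{\sinh[(u-1)d/T]},
\label{eq:gap}
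\end{equation}
therefore has a root $d>t/v$ precisely for $T<T_c$. Here $T_c$ is the unique
solution of Eq.~(\ref{eq:gap}) with $d=\Delta/2v$.

For $T\ge T_c$, let $d_1\le t/v$ be the least $d\ge0$ with $\kappa(d)\ge u$.
The function $[\kappa(d)-u+v]d$ passes through $t$ on $[d_1,t/v]$. This gives
a normal solution ($\vartheta=0$) with $u\le\kappa\le\kappa(t/v)$, which is
admissible near $T_c$. Our first result concerns the optimality of these
solutions.

\medskip
(I) \emph{Let $0\le V_{00}=V_{11}\le V_{01}$ and $T\ge0$. Every admissible
solution minimizes $F$ among stripe states of the same density. In particular,
the exciton liquid does so for $1<u<2$, $vn>2\Delta$, and all $T<T_c$. For
$T>0$, the only minimizers of $G$ are the spin rotations of $\bar\rho$.}
\medskip

The proof completes a square, in the spirit of the unrestricted Hartree-Fock
analysis of the half-filled Hubbard model~\cite{BLS}. Let $\Theta$ be time
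reversal multiplied by $\tau_1$, and let
$\rho_o=\frac12(\rho-\Theta\rho\Theta^{-1})$. This odd part of $\rho$ contains
the components $p_3$, ${\bf M}_0$, ${\bf M}_1$, and ${\bf M}_2$, and
$4\tr\rho_o^2$ is the sum of their squares. With $\bar p_3=4d\cos\vartheta$,
Eqs.~(\ref{eq:sc}) give the identity
\begin{equation}
I-tp_3-\mu p_0=-\nu p_0-\frac\kappa2\tr\rho_o^2+Q-C,
\end{equation}
where $8C=vn^2+(\kappa-u+v)\bar p_3^2$ and
\begin{align}
8Q={}&v(p_0-n)^2+(\kappa-u+v)(p_3-\bar p_3)^2+up_1^2\nonumber\\
&+(\kappa-v){\bf M}_0^2+(\kappa-u){\bf M}_1^2+\kappa{\bf M}_2^2
+(u-v){\bf M}_3^2\ \ge0 .
\end{align}
Because $\kappa\rho_o$ is odd under an antiunitary map, its eigenvalues form
pairs $\pm\lambda_1,\pm\lambda_2$ with $\lambda_j\ge0$. The Legendre inequality
$\tr\phi(\rho)\ge\tr W\rho-\tr P(W)$, with $W=\nu+\kappa\rho_o$, now yields
\begin{equation}
G(\rho)\ge Q-C+\Phi(\lambda_1)+\Phi(\lambda_2),\qquad
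\Phi(y)=\frac{y^2}{\kappa}-P(\nu+y)-P(\nu-y).
\label{eq:cert}
\end{equation}
Since $\Phi'(y)=2y[\chi(\nu,\lambda)-\chi(\nu,y)]$, the function $\Phi$ is
smallest at $y=\lambda$. At $\rho=\bar\rho$ we have $Q=0$ and
$\kappa\rho_o=A$, so every inequality is an equality. Thus $\bar\rho$
minimizes $G$, and Eq.~(\ref{eq:stripe}) proves its optimality.

For $T>0$, equality requires $Q=0$, $\lambda_1=\lambda_2=\lambda$, and
$\rho=L(\nu+\kappa\rho_o)=r+\rho_o$. The first condition gives ${\bf M}_2=0$
and $p_3=\bar p_3>0$. The second says that $\rho_o^2=d^2$. The
$\tau_3\bm\sigma$ component of $\rho_o^2$ is proportional to $p_3{\bf M}_0$,
so ${\bf M}_0=0$, and the trace of $\rho_o^2$ then fixes $|{\bf M}_1|$. This
completes the proof of (I).

The second variation about a uniform state separates into pairs of wave vectors
$\pm{\bf q}$, and each pair is a stripe perturbation. It follows from (I) that
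static linear response finds no instability of these solutions at any wave
vector. The zero-temperature phase diagram changes all the same.

\medskip
(II) \emph{Consider a point with $T=0$, $0\le V_{00},V_{11}<1$, and}
\begin{equation}
2V_{01}=1,\qquad(1+2V_{00})\,n>4\Delta,\qquad
(1-V_{00})(1-V_{11})\ge\tfrac14 .
\label{eq:line}
\end{equation}
\emph{At this point, and for all $V_{\alpha\beta}$, $\Delta$, $n$, and $T\ge0$
sufficiently close to it, there is a Slater determinant with the periodicity of
a square lattice whose free energy is strictly below the infimum over stripe
states of the same density.}
\medskip

The second condition in Eq.~(\ref{eq:line}) says that both subbands are
occupied in the normal phase. The third says that this phase has not already
become unstable to ferromagnetism. The whole first-order line is covered, both
in the model of Ref.~\cite{RD} and in the double well.

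We first show that a Fermi sea can be slowly modulated at nearly the
Thomas-Fermi cost. Let $w$ be a smooth real function of period one in both
coordinates, with $\av w=0$, and let $\delta>0$. We claim that for large $\ell$
there is a spinless Slater determinant $\gamma_a$, of period $\ell$ and mean
density $\bar a$, whose density $a({\bf x})$ and kinetic energy obey
\begin{equation}
a({\bf x})=\bar a+\ell^{-2}w({\bf x}/\ell)+O(\ell^{-11/4}),\qquad
\Tr\varepsilon\gamma_a\le\frac{\bar a^2}{2}
+\frac{1+\delta}{2\ell^4}\av{w^2}.
\label{eq:lemma}
\end{equation}
The estimates are uniform in ${\bf x}$ and for $\bar a$ in compact subsets of
$(0,\infty)$.

To construct it, let $\Pi$ project onto the Fermi disc $\varepsilon<\bar a$,
whose radius is $k_F$ and whose Fermi velocity is $v_F=k_F/2\pi$. Write
$w({\bf x}/\ell)=\sum_{\bf q}w_{\bf q}e^{i{\bf q}\cdot{\bf x}}$ and
$e_{\bf q}({\bf k})=\varepsilon({\bf k+q})-\varepsilon({\bf k})$. For a small
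fixed $\eta>0$ and $0<q\le\ell^{-3/4}$, define
\begin{equation}
D_{\bf q}=\{{\bf k}:\ k<k_F<|{\bf k+q}|,\ e_{\bf q}({\bf k})\ge\eta q\},
\qquad
J_q=2\int_{D_{\bf q}}\frac{d^2k}{(2\pi)^2}\frac1{e_{\bf q}({\bf k})} .
\end{equation}
At an angle $\varphi$ from ${\bf q}$, the crescent $D_{\bf q}$ has width
$q\cos\varphi+O(q^2)$, and $e_{\bf q}=v_Fq\cos\varphi+O(q^2)$ on it. Hence
$J_q\to(2/\pi)\arccos(\eta/v_F)$ as $q\to0$. We choose $\eta$ so that
$J_q\ge(1+\delta)^{-1}$ for large $\ell$. With $\hat{\bf k}=-i\nabla$, set
\begin{equation}
X=\frac1{\ell^2}\sum_{0<q\le\ell^{-3/4}}\frac{w_{\bf q}}{J_q}\,
e^{i{\bf q}\cdot{\bf x}}\,
\frac{1_{D_{\bf q}}(\hat{\bf k})}{e_{\bf q}(\hat{\bf k})},\qquad
\gamma_a=e^{X-X^\dagger}\,\Pi\,e^{X^\dagger-X}.
\end{equation}
Since $X=(1-\Pi)X\Pi$, the commutator expansion reads
$\gamma_a=\Pi+X+X^\dagger+R$, where $R$ collects the terms of second and higher
order. The density of $X+X^\dagger$ is $\ell^{-2}w({\bf x}/\ell)$, apart from
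the omitted Fourier modes. These sum to less than any power of $1/\ell$,
because $w$ is smooth.

To bound $R$, give an operator
$Y=\sum_{\bf q}e^{i{\bf q}\cdot{\bf x}}Y_{\bf q}(\hat{\bf k})$ the norm
$\|Y\|_*=\sum_{\bf q}\sup|Y_{\bf q}|$. This norm is submultiplicative and is
unchanged by taking the adjoint. On $D_{\bf q}$ we have
$e_{\bf q}\ge2\pi\eta/\ell$, so $\|X\|_*=O(\ell^{-1})$ and
$\|R\|_*=O(\ell^{-2})$. Both $X$ and $X^\dagger$ act within the shell
$|k-k_F|\le\ell^{-3/4}$, and so every $R_{\bf q}$ vanishes outside it. The
density of $R$ is
$\sum_{\bf q}e^{i{\bf q}\cdot{\bf x}}\int R_{\bf q}\,d^2k/(2\pi)^2$. It is
bounded by $\|R\|_*$ times the area of the shell, which gives
$O(\ell^{-11/4})$.

Finally, the diagonal blocks of $\gamma_a-\Pi$ are $\sin^2\sqrt{XX^\dagger}$
outside the Fermi disc and $-\sin^2\sqrt{X^\dagger X}$ inside it. Their traces
cancel, so the mean density is exactly $\bar a$. From $\sin^2y\le y^2$ we get
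\begin{equation}
\Tr(\varepsilon-\bar a)(\gamma_a-\Pi)
\le\Tr|\varepsilon-\bar a|(XX^\dagger+X^\dagger X)
=\frac1{2\ell^4}\sum_{0<q\le\ell^{-3/4}}\frac{|w_{\bf q}|^2}{J_q}.
\end{equation}
Together with $\Tr\varepsilon\Pi=\bar a^2/2$, this proves
Eq.~(\ref{eq:lemma}).

We now return to the quantum well. At $T=0$ and $2V_{01}=1$,
\begin{align}
G={}&\tfrac14\left[(1+V_{00})n_0^2+(1+V_{11})n_1^2+n_0n_1\right]
-t(n_0-n_1)-\mu(n_0+n_1)\nonumber\\
&+\tfrac14\left[(1-V_{00}){\bf m}_0^2+(1-V_{11}){\bf m}_1^2
-{\bf m}_0\cdot{\bf m}_1\right]
+\tfrac18\left(2p_1^2+p_2^2+{\bf M}_2^2\right).
\label{eq:flat}
\end{align}
The second line is nonnegative by Eq.~(\ref{eq:line}). The first is strictly
convex, and we choose $\mu$ so that its minimizer has $\bar n_0+\bar n_1=n$.
Then $(1+2V_{00})\bar n_0-(1+2V_{11})\bar n_1=4\Delta$, and both densities are
positive. The order parameter ${\bf M}_1$ does not appear in
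Eq.~(\ref{eq:flat}). Every $\rho$ with these subband densities, with arbitrary
${\bf M}_1$, and with all other components zero therefore minimizes $G$. By
Eq.~(\ref{eq:stripe}), the infimum over stripe states is $F_s=\min G+\mu n$.

The energy gain comes from the normalized function
$\psi_0=\sqrt{3/\pi}\,(1+|{\bf x}|^2)^{-2}$, for which
\begin{equation}
\frac1{2\pi}\int|\nabla\psi_0|^2=\frac6{5\pi}
=\frac{14}{15}\cdot\frac9{7\pi}=\frac{14}{15}\int\psi_0^4 .
\label{eq:townes}
\end{equation}
The two integrals scale in the same way under norm-preserving dilations. By
cutting off and shrinking $\psi_0$, we obtain a smooth real normalized $\psi$,
supported inside the unit square, with
\begin{equation}
g\equiv\int\psi^4-\frac1{2\pi}\int|\nabla\psi|^2>0 .
\end{equation}
Let $\gamma_b$ project onto the translates of $\ell^{-1}\psi({\bf x}/\ell)$ by
a square lattice of spacing $\ell$, and let $b({\bf x})$ be its density. Take
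$\gamma_a$ from Eq.~(\ref{eq:lemma}), with $\bar a=n/2-\ell^{-2}$ and with $w$
the periodic extension of $1-\psi^2$. Then $\av{a+b}=n/2$ and
$a+b=n/2+O(\ell^{-11/4})$.

For large $\ell$ we may define a smooth angle $0<\theta({\bf x})<\pi/2$ and, for
each spin $\pm$, two orthogonal subband spinors by
\begin{equation}
\cos2\theta=\frac{\bar n_0-\bar n_1}{n-4b({\bf x})},\qquad
z_\pm=\begin{pmatrix}\cos\theta\\ \pm\sin\theta\end{pmatrix},\qquad
z_\pm'=\begin{pmatrix}\mp\sin\theta\\ \cos\theta\end{pmatrix}.
\end{equation}
For spin $\pm$, we occupy the orbitals of $\gamma_a$ multiplied by $z_\pm$ and
those of $\gamma_b$ multiplied by $z'_\pm$. Because the spinors are orthonormal
at each point, the result $\gamma$ is a Slater determinant. Its only nonzero
local components are
\begin{equation}
p_0=2(a+b),\qquad p_3=2(a-b)\cos2\theta,\qquad
{\bf M}_1=2(a-b)\sin2\theta\,\hat{\bf z}.
\end{equation}
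Thus $\rho({\bf x})$ is everywhere within $O(\ell^{-11/4})$ of a minimizer of
the quadratic polynomial~(\ref{eq:flat}). It follows that
$\av{G(\rho)}=\min G+O(\ell^{-11/2})$. Since $q\ge2\pi/\ell$, we also have
$E_H=O(\ell^{-9/2})$.

The spinors are real unit vectors, so there are no cross terms in the kinetic
energy:
\begin{equation}
\Tr\varepsilon\gamma=2\Tr\varepsilon\gamma_a+2\Tr\varepsilon\gamma_b
+\frac1{2\pi}\av{(a+b)|\nabla\theta|^2}.
\end{equation}
The last term is $O(\ell^{-6})$. Moreover $\frac12\tr\rho^2=a^2+b^2$, and
$\av{a^2}=\bar a^2+\ell^{-4}\av{w^2}+o(\ell^{-4})$. Collecting these estimates,
\begin{align}
F[\gamma]-F_s&=\left[2\Tr\varepsilon\gamma_a-\av{a^2}\right]
+\left[2\Tr\varepsilon\gamma_b-\av{b^2}\right]+o(\ell^{-4})\nonumber\\
&\le\ell^{-4}\left[\delta\av{w^2}-g+o(1)\right].
\label{eq:gain}
\end{align}
This is negative if we first choose $\delta$ small and then $\ell$ large.

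It remains to move away from the line, keeping $\ell$ and $\mu$ fixed. The free
energy of the determinant is independent of $T$ and continuous in
$V_{\alpha\beta}$ and $\Delta$. A dilation adjusts its density and changes the
upper bound continuously. The lower bound~(\ref{eq:stripe}) at $T=0$ is also
continuous, because the quadratic part of $G$ exceeds a positive multiple of
$(\tr\rho)^2$ on nonnegative matrices. Temperature lowers that bound by at most
$2\pi^2T^2/3$, since $\phi(s)\ge s^2/2-\pi^2T^2/6$. The strict inequality
therefore persists in a neighborhood, which proves (II).

Physically, each cell contains two electrons of opposite spin in the upper
mean-field band. They are trapped by the dip which they produce in the
excitonic order, while the total charge stays almost uniform. Unlike an
Overhauser wave~\cite{Overhauser}, this state needs no long-range exchange and
does not arise from a linear instability.

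The proof applies equally to a single band with interaction $U\det\rho$. At the
Stoner threshold $N_0U=1$, one has $G=\frac12(\tr\rho)^2-\mu\tr\rho$. Take
$\bar a=n-\ell^{-2}$, and give $\gamma_a$ spin up and $\gamma_b$ spin down. The
energy difference then obeys Eq.~(\ref{eq:gain}) with the right side halved.
The direct Stoner jump of a parabolic band~\cite{Conduit,RGC} is thus also
pre-empted in Hartree-Fock theory.

We turn to temperatures near $T_c$, where thermal smearing allows us to exclude
all textures.

\medskip
(III) \emph{For the double well at $T>0$, consider an admissible solution with
$\nu+\lambda<T$. Suppose that either (a) $\nu\ge T/2$, or (b) the solution is
excitonic and $\Delta$ is below a positive threshold depending on $u$, $n$, and
$T$. Then the solution minimizes $F$ among all states of the same density, and
in any other minimizer $\rho({\bf x})$ is almost everywhere a spin rotation of
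$\bar\rho$. For all realizable $V_{\alpha\beta}$ sufficiently close to these
values, $F-\mu n$ at the same $\mu$ is still minimized by a uniform state, with
$\rho$ close to a spin rotation of $\bar\rho$.}
\medskip

By scaling we may set $T=1$. Let $\hat L(w)=L(w)$ for $w\le1$, and for $w>1$ let
$\hat L$ be the quadratic Taylor polynomial of $L$ at $1$. Since $L''$ decreases
on $w>0$, we have $\hat L\ge L$. We shall write $\hat L$ as a positive
superposition of the functions in Eq.~(\ref{eq:LW}), a device which goes back to
Aizenman and Lieb~\cite{AL}. Taylor's formula and the integral
$\int_s^w(y-s)^{-1/2}(w-y)^{3/2}dy=\frac{3\pi}8(w-s)^2$ give
\begin{equation}
\hat L(w)=\int c(y)(w-y)_+^{3/2}dy,\qquad
c(y)=\frac4{3\pi}\int_{-\infty}^{\min(y,1)}\frac{L'''(s)\,ds}{\sqrt{y-s}} .
\label{eq:abel}
\end{equation}

The weight $c$ is positive. For $y\le0$ this holds because $L'''(s)$ has the
sign of $-s$. For $0\le y\le1$, we insert the Matsubara sum
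$L'''(s)=-2\sum_\omega(i\omega-s)^{-3}$, with $\omega=\pm\pi,\pm3\pi,\dots$, to
find
\begin{equation}
c(y)=-\sum_\omega(i\omega-y)^{-5/2}
=2\sum_{\omega>0}
\frac{\cos\left[\frac\pi4+\frac52\arctan(y/\omega)\right]}
{(\omega^2+y^2)^{5/4}} .
\end{equation}
Every term is positive, because $1/\pi<\tan(\pi/10)$. For $y>1$, the integrand
in Eq.~(\ref{eq:abel}) is that of $c(1)$ multiplied by $\sqrt{(1-s)/(y-s)}$.
This factor decreases with $s$, and $L'''$ changes sign only at $s=0$, from
positive to negative. Hence $c(y)\ge c(1)/\sqrt y>0$.

Let $\hat P$, $\hat\phi$, $\hat G$, $\hat\chi$, and $\hat\Phi$ be defined as
before, with $\hat L$ in place of $L$. Equation~(\ref{eq:LW}) with $D=2$ now
gives $\Tr L(W-\varepsilon)\le\av{\tr\hat P(W)}$ for every bounded periodic $W$.
The argument which led to Eq.~(\ref{eq:stripe}) yields
\begin{equation}
F[\gamma]-\mu n\ge\av{\hat G(\rho)}\qquad\text{for every state.}
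\label{eq:all}
\end{equation}
We have $\hat G\le G$, with equality when no eigenvalue of $\rho$ exceeds
$L(1)$. For realizable interactions $\hat G$ attains its minimum, since $I\ge0$
and $\hat\phi$ grows faster than linearly. It therefore suffices to identify the
minimizers of $\hat G$. In the double well,
\begin{equation}
I=u(\det\rho_++\det\rho_-),
\end{equation}
where $\rho_\pm$ are the spin density matrices of the two wells,
$\tau_1=\pm1$.

Consider case (a). Here
\begin{equation}
\frac1\kappa=\chi(\nu,\lambda)\ge\chi(\nu,1-\nu)
=\int_0^1L'\big(1-2(1-\nu)s\big)\,ds\ge L(1)-L(0)>0.62 .
\label{eq:kap}
\end{equation}
So $\kappa<1.62$. Also $r<L(1)<1.32$ and $t=\lambda\cos\vartheta\le\lambda$,
which give $\mu+t\le\nu+\lambda+\kappa r<3.2$. Let $\rho$ minimize $\hat G$.
Lowering its largest eigenvalue $\rho_{\max}$ cannot increase $I$, so
$\hat\phi'(\rho_{\max})\le\mu+t$. With $L(1)=1.3133$, $L'(1)=0.7311$, and
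$L''(1)=0.1966$, we find $\rho_{\max}<\hat L(3.2)<3.4$. The eigenvalues of
$\kappa\rho_o$ thus obey $\lambda_j\le\kappa\rho_{\max}/2<3$.

Equation~(\ref{eq:cert}) holds for $\hat G$ with $\hat\Phi$ in place of $\Phi$,
and $\hat\Phi=\Phi$ on $[0,\lambda]$. The proof of (I), including the case of
equality, therefore carries over once we show that
\begin{equation}
\hat\chi(\nu,y)<\chi(\nu,\lambda)\qquad\text{for }\lambda<y\le3 .
\label{eq:need}
\end{equation}
Differentiation gives
\begin{equation}
\partial_y\left(2y^2\partial_y\hat\chi\right)
=y\left[L''\big(\min(\nu+y,1)\big)-L''(\nu-y)\right].
\end{equation}
Since $L''$ is even and decreases away from zero, the right side is negative for
$0<y<1+\nu$ and positive for larger $y$. Hence $\hat\chi$ is decreasing at
$y=\lambda$ and can turn upward at most once, so only $y=3$ needs to be checked.

We compare $\hat\chi(\nu,3)$ with $\chi(\nu,1-\nu)$ for $\frac12\le\nu\le1$. The
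former is convex in $\nu$, with second derivative $[L''(1)-L''(\nu-3)]/6>0$. The
latter is concave, by the integral in Eq.~(\ref{eq:kap}) and the concavity of
$L'$ on $[0,1]$. At the endpoints,
\begin{equation}
\hat\chi(\tfrac12,3)<0.613<0.620<\chi(\tfrac12,\tfrac12),\qquad
\hat\chi(1,3)<0.711<0.731<\chi(1,0).
\end{equation}
This proves Eq.~(\ref{eq:need}) and settles case (a).

In case (b), the values of $\nu$, $\lambda=ud$, and $\mu$ do not depend on
$\Delta$, and we begin with $\Delta=0$. A minimizer of $\hat G$ is positive
definite because $\hat\phi'(0^+)=-\infty$. It therefore satisfies
$\hat\phi'(\rho)=\mu-\partial I/\partial\rho$. The eigenvalues of
$\partial I/\partial\rho$ are $u$ times those of $\rho_\pm$, which lie between
the extreme eigenvalues of $\rho$. Write these extremes as
$\hat L(\beta)\le\hat L(\alpha)$, and define the decreasing map
$B(w)=\mu-u\hat L(w)$. Then $\alpha\le B(\beta)$ and $\beta\ge B(\alpha)$, so
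\begin{equation}
\alpha\le H(\alpha),\qquad H=B\circ B .
\end{equation}
The map $B$ interchanges $\nu+\lambda$ and $\nu-\lambda$ and has a fixed point
between them. Thus $H$ has three fixed points, and $H'=1$ at two points below
$\nu+\lambda$.

We now use a standard property of the Schwarzian derivative
$SB=B'''/B'-\frac32(B''/B')^2$~\cite{Singer}. It equals $-\frac12(1-L'^2)$ for
$w<1$ and $-\frac32(\hat L''/\hat L')^2$ for $w>1$. Both are negative, and so
$SH=(SB\circ B)B'^2+SB<0$ except at isolated points. The function $(H')^{-1/2}$
is continuously differentiable, with second derivative $-\frac12(H')^{-1/2}SH$
away from those points. It is therefore strictly convex. It follows that $H'<1$
and $H(w)<w$ for $w>\nu+\lambda$, whence $\alpha\le\nu+\lambda<1$.

All minimizers of $\hat G$ at $\Delta=0$ thus have eigenvalues strictly below
$L(1)$. The function $\hat G$ is continuous in its parameters and grows at large
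$\rho$ uniformly for bounded $\Delta$ and realizable $V_{\alpha\beta}$. After a
small change of these parameters, every minimizer is therefore close to an
unperturbed one. It lies where $\hat G=G$, and so it also minimizes $G$. For
small $\Delta>0$, result (I) then settles case (b). In either case, the same
argument applied to a change of the $V_{\alpha\beta}$ proves the last assertion
of (III).

As an example, take $N_0V_{01}=3/4$ in the double well.
Equation~(\ref{eq:gap}) with $T=1$ becomes $e^r=1+2\cosh d$. Then
$e^\nu=2\cosh(d/2)>e^{1/2}$ and $e^{\nu+\lambda}=e^d+e^{2d}$, which is less than
$e$ for $d\le0.2$. If $\Delta<0.6\,k_BT_c$, condition (a) holds on both sides of
the transition by continuity. The unrestricted theory then has a continuous
transition to the uniform exciton liquid, at exactly the temperature given by
\begin{equation}
\exp\left(\frac{n}{4N_0k_BT_c}\right)
=1+2\cosh\left(\frac{\Delta}{3k_BT_c}\right).
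\end{equation}
More generally, the critical point at $\Delta\to0$ has $L'(\nu)=1/u$. Case (b)
therefore applies in an interval of temperatures below it whenever
$1+e^{-1}<2N_0V_{01}<2$.

Several limitations matter for a comparison with real structures. Our proof of
(II) determines neither the optimal lattice nor the width of the modulated
region, and the small margin in Eq.~(\ref{eq:townes}) suggests that this region
is narrow. Result (III) covers only temperatures near $T_c$. At zero temperature
and away from the first-order line, we have excluded stripe states but not every
two-dimensional texture. All three results concern Hartree-Fock theory without
pairing, and with an effective contact interaction. Correlations beyond this
approximation can suppress Stoner instabilities~\cite{RC}. Thermal spin waves
are expected to turn $T_c$ into a crossover unless there is some spin
anisotropy~\cite{MW}.

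In summary, we have examined the mean-field theory of the spin-triplet exciton
liquid without assuming in-plane uniformity. For $1<2N_0V_{01}<2$, no canted,
spiral, or striped state improves on the liquid, either in the original model
or in the double well. In an open region near $T_c$, no Hartree-Fock state
improves on it. At zero temperature, however, the uniform normal and excitonic
phases do not meet along the predicted first-order line. They are separated by
a region which breaks translation symmetry in both directions and which cannot
be detected from the linear stability of either phase. The structure and extent
of this region remain to be determined.

\end{document}
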